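\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem*{Mheo}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\htop}{\mathsf{h_{top}}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Periodic expansiveness of smooth maps by a volume argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burguet's theorem on the growth and equidistribution of periodic points with Lyapunov exponents away from zero, for $C^\infty$ surface diffeomorphisms and $C^\infty$ interval maps. The periodic points of a dynamical ball are counted by applying Yomdin's lemma to an exponential dilation of $f^n-\Id$. Hyperbolicity enters this count only through a lower bound on a determinant, so the count holds for $C^\infty$ maps in every dimension.
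\end{abstract}

\maketitle

\section{Introduction}

For an Axiom A diffeomorphism, the number of $n$-periodic points grows at the rate given by the topological entropy, and these points describe the measures of maximal entropy \cite{Bow}. For a general smooth surface diffeomorphism, Katok's horseshoes \cite{Kat} still provide at least that many periodic points, but the total number may grow superexponentially \cite{Kal}. Burguet \cite{Bur} showed that, in the $C^\infty$ case, the excess is entirely due to orbits with a small Lyapunov exponent.

Throughout, $M$ is a compact manifold without boundary or the interval $[0,1]$. Let $\delta>0$. For a surface diffeomorphism $f$, we denote by $\Per_n^\delta$ the set of points $x$ with $f^nx=x$ such that $T_xf^n$ has one eigenvalue of modulus at least $e^{\delta n}$ and one of modulus at most $e^{-\delta n}$. For an interval map the conditions are $f^nx=x$ and $|(f^n)'(x)|\geq e^{\delta n}$. (The proofs also work with strict inequalities.) Our purpose is to give a simpler proof of the following statement.

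\begin{Mheo}[Burguet]
Let $f$ be a $C^\infty$ diffeomorphism of a compact surface or a $C^\infty$ interval map, and let $0<\delta<\htop(f)$. Then:
\begin{itemize}
\item $\limsup_{n}\frac1n\log\sharp\Per_n^\delta=\htop(f)$;
\item if $n_k\nearrow\infty$ and $\frac1{n_k}\log\sharp\Per_{n_k}^\delta\to\htop(f)$, then every weak-star accumulation point of the measures $\frac{1}{\sharp\Per_{n_k}^\delta}\sum_{x\in\Per_{n_k}^\delta}\delta_x$ is an invariant measure of maximal entropy.
\end{itemize}
\end{Mheo}

A few comments place the proof among earlier works.

\medskip
\textit{\textsf{i. The original proof.}} The difficulty is to show that a small $n$-dynamical ball contains only subexponentially many points of $\Per_n^\delta$. In \cite{Bur} the ball is covered by regions containing at most one such point. On a surface, this requires a reparametrization of the action on pairs of tangent directions, a count of the possible sequences of expansion rates, cone fields, a bound on the degree of long compositions of Nash maps, and a decomposition into ``hexagons''. Interval maps are treated by a separate reparametrization lemma. The argument below needs none of these steps and treats both cases at once. We know of no other proof; the sharp asymptotics of Liao and Tong \cite{LT} use Burguet's estimate as an input.

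\medskip
\textit{\textsf{ii. Higher dimensions and small exponents.}} Our local bound (Theorem \ref{local}) holds in any dimension and for noninvertible maps. It applies to all $n$-periodic points at which $|\det(T_xf^n-\Id)|\geq\kappa^n$, for any fixed $\kappa>0$. In particular it answers positively the question, asked in \cite[Section 3]{Bur}, of asymptotic periodic expansiveness in dimension three and higher. On the other hand, we do not recover the finer estimates of \cite{Bur} in finite smoothness, which the Main Theorem does not need.

\medskip
\textit{\textsf{iii. Classical ingredients.}} As in \cite{Bur}, we rely on the Yomdin--Gromov algebraic lemma, and on Katok's theorem for the lower bound. The reduction to a local bound is Burguet's, and rests on Misiurewicz's proof of the variational principle \cite{Mis}. Lemmas \ref{yomdin} and \ref{repar} are the basic form of Yomdin's theory \cite{Yom,Gro}, as used by Buzzi \cite{Buz} for dynamical balls. We prove these three steps in full.

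\medskip
\textit{\textsf{iv. Related counting arguments.}} Counting periodic points that survive a perturbation goes back to Artin and Mazur \cite{AM}. Quantitative versions, for periodic points and for the zeros of a single $C^r$ map, are due to Yomdin \cite{YomKS,YomB}. Arnold \cite{Arn} bounds averaged intersection numbers by volumes. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} combine such a bound with Yomdin's theorem, for intersections that survive perturbations of subexponentially small size. Here the admissible perturbations are exponentially small, and the new step is the one that removes the resulting exponential loss.

\medskip
The strategy is as follows. Work in $\R^d$ and put $G=f^n-\Id$. The periodic points under consideration have pairwise disjoint neighborhoods, each of which $G$ maps over one and the same ball of radius $e^{-Cn}$. So $e^{Cn}G$ covers the unit ball at least once for each periodic point, and it suffices to bound the volume of its image in the unit ball, counted with multiplicity. We treat the dilation by $e^{Cn}$ as one more step of the dynamics. Yomdin's lemma then shows that it multiplies the number of charts by only about $e^{Cnd/r}$, where the order of smoothness $r$ is as large as we like.

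\section{Local periodic growth and maximal measures}

Let $f$ be a continuous map of a metric space $X$. The dynamical balls are
$$B(x,n,\epsilon)=\{y\in X:\ \mathrm{dist}(f^kx,f^ky)<\epsilon\text{ for }0\leq k<n\}.$$
We consider sequences $\cP=(\cP_n)_{n\geq1}$, where $\cP_n$ is an $f$-invariant set of fixed points of $f^n$.

\begin{defi}
The sequence $\cP$ has \emph{zero local growth} if for every $\gamma>0$ there is $\epsilon>0$ such that, for all large $n$,
\begin{equation}\label{zlg}
\sup_{x\in X}\sharp\left(\cP_n\cap B(x,n,\epsilon)\right)\leq e^{\gamma n}.
\end{equation}
\end{defi}

This is the asymptotic $\cP$-expansiveness of \cite{Bur}. Assume now that $X$ is compact. Then the property does not depend on the choice of a compatible metric, and it forces $\cP_n$ to be finite for large $n$. When $\cP_n$ is finite and nonempty, we write $\nu_n$ for the uniform probability measure on it. This measure is invariant, because $f$ permutes $\cP_n$. For the standard facts on entropy used below, see \cite{Wal}.

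\begin{lemma}\label{entropy}
Let $X$ be compact and let $\cP$ have zero local growth. If $n_k\to\infty$ and $\nu_{n_k}\to\mu$, then $\mu$ is invariant and
$$\limsup_k\frac1{n_k}\log\sharp\cP_{n_k}\leq h(\mu).$$
In particular $\limsup_n\frac1n\log\sharp\cP_n\leq\htop(f)$.
\end{lemma}

\begin{proof}
Invariance passes to the limit. Fix $\gamma>0$ and take $\epsilon$ as in \eqref{zlg}. Choose a finite Borel partition $\alpha$ whose atoms have diameter less than $\epsilon$ and $\mu$-null boundary, and put $\alpha^n=\bigvee_{j=0}^{n-1}f^{-j}\alpha$. Each atom of $\alpha^n$ lies in a ball $B(x,n,\epsilon)$, so for large $n$ its $\nu_n$-measure is at most $e^{\gamma n}/\sharp\cP_n$. Together with subadditivity, this gives for every $l\geq1$
$$\log\sharp\cP_n-\gamma n\leq H_{\nu_n}(\alpha^n)\leq\lceil n/l\rceil\,H_{\nu_n}(\alpha^l).$$
The atoms of $\alpha^l$ have $\mu$-null boundary, so $H_{\nu_{n_k}}(\alpha^l)\to H_\mu(\alpha^l)$. Hence
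$$\limsup_k\frac1{n_k}\log\sharp\cP_{n_k}\leq\gamma+\frac1lH_\mu(\alpha^l).$$
Let $l\to\infty$, bound $h_\mu(\alpha)$ by $h(\mu)$, and let $\gamma\to0$. For the last assertion, choose $(n_k)$ realizing the upper limit and such that $(\nu_{n_k})$ converges, and use $h(\mu)\leq\htop(f)$.
\end{proof}

\section{Local periodic growth for $C^\infty$ maps}

For a smooth map $f$ and $0<\kappa<1$, define the invariant sets of \emph{nondegenerate} periodic points
$$\cN_n^\kappa(f)=\left\{y:\ f^ny=y,\ \ |\det(T_yf^n-\Id)|\geq\kappa^n\right\}.$$

\begin{theo}\label{local}
Let $f:M\to M$ be a $C^\infty$ map, with $M$ of any dimension, and let $0<\kappa<1$. Then $(\cN_n^\kappa(f))_n$ has zero local growth.
\end{theo}

The proof occupies Sections \ref{nbhd} to \ref{count}. The lower bound in the Main Theorem is classical.

\begin{theo}[\cite{Kat}; see \cite{Chu,Yan} for noninvertible maps]\label{katok}
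Let $f$ be a $C^2$ surface diffeomorphism or a $C^2$ interval map, let $\mu$ be an ergodic measure, and let $0<\delta<h(\mu)$. Then
$$\limsup_n\frac1n\log\sharp\Per_n^\delta\geq h(\mu).$$
\end{theo}

For surfaces, this follows from Katok's theorem in the form given in \cite[Theorem 3.3]{ACW}. \emph{If $\mu$ is an ergodic hyperbolic measure of positive entropy for a $C^2$ diffeomorphism and $\eta>0$, then there is a horseshoe of entropy greater than $h(\mu)-\eta$ whose periodic points all have Lyapunov exponents within $\eta$ of those of $\mu$.} Indeed, Ruelle's inequality \cite{Rue} for $f$ and $f^{-1}$ shows that $\mu$ has one exponent $\geq h(\mu)$ and one $\leq-h(\mu)$. For $\eta<h(\mu)-\delta$, the $n$-periodic points of the horseshoe therefore lie in $\Per_n^\delta$, and their growth rate is the entropy of the horseshoe \cite{Bow}. The references \cite{Chu,Yan} are written for manifolds without boundary, so we recall the argument for the interval in Appendix \ref{app}.

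\begin{proof}[Proof of the Main Theorem]
If $y\in\Per_n^\delta$, every eigenvalue $\lambda$ of $T_yf^n$ satisfies $|\lambda-1|\geq1-e^{-\delta}$. Thus $\Per_n^\delta\subset\cN_n^\kappa(f)$ with $\kappa=(1-e^{-\delta})^{\dim M}$, and $(\Per_n^\delta)_n$ has zero local growth by Theorem \ref{local}. By Lemma \ref{entropy}, its growth rate is at most $\htop(f)$. The reverse inequality follows from Theorem \ref{katok}, since $\htop(f)$ is the supremum of the entropies of ergodic measures. Finally, if $\mu$ is an accumulation point as in the second item, Lemma \ref{entropy} applied to a subsequence converging to $\mu$ shows that $\mu$ is invariant and that $h(\mu)\geq\htop(f)$.
\end{proof}

\begin{rem}
Let $f$ be a $C^\infty$ map in any dimension, and let $\cP_n$ be the set of $n$-periodic points with no Lyapunov exponent in $(-\delta,\delta)$. The same argument shows that $\cP$ has zero local growth, and that its growth rate is at most $\htop(f)$. Suppose moreover that $f$ is a diffeomorphism of positive entropy with an ergodic maximal measure having no exponent in $[-\delta,\delta]$. Then the above form of Katok's theorem gives the lower bound, and both conclusions of the Main Theorem hold for $\cP$.
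\end{rem}

\section{Neighborhoods of nondegenerate periodic points}\label{nbhd}

\subsection{Reduction to Euclidean space}
We embed $M$ in some $\R^d$ and extend $f$ to a compactly supported $C^\infty$ map $F:\R^d\to\R^d$. For the interval we take $d=1$ and any such extension. Otherwise we take $F=\zeta\cdot(f\circ\pi)$, where $\pi$ is the retraction of a tubular neighborhood onto $M$, and $\zeta$ is a cutoff function supported in this neighborhood and equal to $1$ near $M$.

If $y\in M$ and $f^ny=y$, then $DF^n(y)$ maps $\R^d$ into $T_yM$ and coincides with $T_yf^n$ on $T_yM$. Its eigenvalues are those of $T_yf^n$ together with zeros, so
$$|\det(DF^n(y)-\Id)|=|\det(T_yf^n-\Id)|.$$
Hence $\cN_n^\kappa(f)\subset\cN_n^\kappa(F)$, and it suffices to prove that the sets $\cN_n:=\cN_n^\kappa(F)$ have zero local growth in $\R^d$. From now on, dynamical balls refer to $F$ and to the Euclidean norm $|\cdot|$. Derivatives are measured by their operator norms as multilinear maps.

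\subsection{Disjoint neighborhoods with a common image}
Fix $L\geq\max(2,1/\kappa)$ such that $\|DF\|\leq L$ and $\|D^2F\|\leq L$ everywhere. By the chain rule and induction,
\begin{equation}\label{growth}
\|DF^k\|\leq L^k\quad\text{and}\quad\|D^2F^k\|\leq L^{2k}\qquad(k\geq0).
\end{equation}
For $n\geq1$ we put, omitting the dependence on $n$,
$$G=F^n-\Id,\qquad R=L^{2dn}\geq4,\qquad U_y=\{z\in\R^d:\ |z-y|<R^{-3}\}.$$

\begin{lemma}\label{inverse}
The balls $U_y$, $y\in\cN_n$, are pairwise disjoint. Moreover, for each $y\in\cN_n$:
\begin{enumerate}[(i)]
\item $G(U_y)$ contains every $v\in\R^d$ with $|v|<R^{-5}$;
\item $|F^kz-F^ky|\leq R^{-2}$ for all $z\in U_y$ and $0\leq k\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (ii) follows from \eqref{growth}. Let $S=DG(y)$. We have $\|S\|\leq L^n+1\leq L^{2n}$ and $|\det S|\geq L^{-n}$, so
$$\|S^{-1}\|\leq\|S\|^{d-1}/|\det S|\leq R.$$
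For $v\in\R^d$ consider the map $\Phi_v(z)=z-S^{-1}(G(z)-v)$, whose fixed points are the solutions of $G(z)=v$. Since $\|D^2G\|\leq R$, on the ball $\{|z-y|\leq2R^{-3}\}$ we have
$$\|D\Phi_v(z)\|=\|S^{-1}(DG(y)-DG(z))\|\leq R\cdot R\cdot2R^{-3}\leq\tfrac12.$$
Taking $v=0$, we see that $y$ is the only zero of $G$ in this ball. This proves disjointness. If $|v|<R^{-5}$ and $z\in\overline{U_y}$, then
$$|\Phi_v(z)-y|\leq\tfrac12|z-y|+|S^{-1}v|\leq\tfrac12R^{-3}+R^{-4}<R^{-3}.$$
So $\Phi_v$ is a contraction of $\overline{U_y}$ into $U_y$, and its fixed point gives (i).
\end{proof}

\section{Semi-algebraic tools}

Fix an integer $r\geq2$ and let $Q=(-1,1)^d$. For a $C^r$ map $u$ from $Q$ or $\R^d$ to $\R^d$, put
$$\|u\|_r=\max_{1\leq s\leq r}\ \sup\|D^su\|.$$
This seminorm does not involve the values of $u$ itself. Fa\`a di Bruno's formula for a derivative of order $s$ has at most $s!$ terms, whence
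\begin{equation}\label{chain}
\|u\circ v\|_r\leq r!\,\|u\|_r\max(1,\|v\|_r)^r.
\end{equation}
For $0<\ell\leq1$, the cube $Q$ is covered by the images of at most $(2/\ell)^d$ maps $\theta:Q\to Q$ of the form $\theta(t)=a+\ell t$. We call them the \emph{$\ell$-subdivision}. They satisfy
\begin{equation}\label{sub}
D^s(u\circ\theta)=\ell^s(D^su)\circ\theta,\qquad\text{so that}\qquad\|u\circ\theta\|_r\leq\ell\|u\|_r.
\end{equation}

\begin{defi}
A $C^r$ map $\phi:Q\to Q$ is \emph{admissible} if $\|u\circ\phi\|_r\leq\|u\|_r$ for every $C^r$ map $u:Q\to\R^d$.
\end{defi}

The maps $\theta$ above are admissible, and so is any composition of admissible maps. Taking $u=\Id$ shows that an admissible map satisfies $\|\phi\|_r\leq1$.

The next statement is the only fact from semi-algebraic geometry that we use.

\begin{theo}[Yomdin--Gromov algebraic lemma \cite{Gro}; see \cite{BurAL} or {\cite[Theorem 1]{BN}}]\label{algebraic}
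Let $Z\subset[0,1]^m$ be a semi-algebraic set of dimension $k$, defined by polynomial equations and inequalities whose degrees add up to at most $\beta$. There is a constant $C=C(m,k,r,\beta)$ such that $Z$ is covered by the images of at most $C$ maps $(0,1)^k\to Z$ of class $C^r$, whose partial derivatives of order at most $r$ are bounded by $C$.
\end{theo}

\begin{lemma}[Yomdin's lemma]\label{yomdin}
There is $A=A(r,d)\geq1$ with the following property. Let $K\geq1$ and let $w:Q\to\R^d$ be a $C^r$ map with $\|w\|_r\leq K$. Then the set $\{t\in Q:\ |w(t)|<1\}$ is covered by the images of at most $AK^{d/r}$ admissible maps $\phi$ satisfying $\|w\circ\phi\|_r\leq1$.
\end{lemma}

\begin{proof}
The $K^{-1/r}$-subdivision consists of at most $2^dK^{d/r}$ admissible maps $\theta$, and $\|D^r(w\circ\theta)\|\leq1$ for each of them. Replacing $w$ by $w\circ\theta$, it is therefore enough to find a number of maps bounded in terms of $r$ and $d$, assuming only that $\|D^rw\|\leq1$. The constants $C_i\geq1$ below depend only on $r$ and $d$.

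Let $P$ be the Taylor polynomial of $w$ of degree $r-1$ at $0$. By Taylor's inequality, $\sup_Q|w-P|\leq b$ and $\|w-P\|_r\leq b$, where $b=d^{r/2}$. Thus $\{|w|<1\}$ is contained in the open set $V=\{t\in Q:\ |P(t)|<b+1\}$, which we may assume nonempty. The graph of $P$ over $V$ is a semi-algebraic subset of $[-b-1,b+1]^{2d}$ of dimension $d$, defined by polynomials of bounded number and degree. After an affine rescaling of source and target, Theorem \ref{algebraic} covers this graph by the images of at most $C_1$ maps $(\phi,P\circ\phi)$, where
$$\phi:Q\to V,\qquad\|\phi\|_r\leq C_1,\qquad\|P\circ\phi\|_r\leq C_1.$$
By \eqref{chain}, $\|u\circ\phi\|_r\leq C_2\|u\|_r$ for every $u$, with $C_2=r!\,C_1^r$. In particular
$$\|w\circ\phi\|_r\leq\|P\circ\phi\|_r+\|(w-P)\circ\phi\|_r\leq C_1+C_2b=:C_3.$$
Let $\theta'$ range over the $C_3^{-1}$-subdivision. By \eqref{sub} and since $C_3\geq C_2$, the maps $\phi\circ\theta'$ are admissible and satisfy $\|w\circ\phi\circ\theta'\|_r\leq1$. Their images cover $V$, and there are at most $C_1(2C_3)^d$ of them.
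\end{proof}

\section{Reparametrization of dynamical balls and counting}\label{count}

Recall that $R=L^{2dn}$, where $L$ does not depend on $r$.

\begin{lemma}\label{repar}
For every $r\geq2$ there is $\epsilon>0$ such that, for all large $n$ and all $x\in\R^d$, the ball $B(x,n+1,\epsilon)$ is covered by the images of at most $R^{1/r}$ maps $\psi:Q\to\R^d$ of class $C^r$ with
$$\|\psi\|_r\leq1\quad\text{and}\quad\|F^n\circ\psi\|_r\leq1.$$
\end{lemma}

We first deduce Theorem \ref{local} from this lemma.

\subsection{Proof of Theorem \ref{local}}
Given $\gamma>0$, choose $r\geq2$ with $12d^2(\log L)/r<\gamma$. Let $\epsilon$ be given by Lemma \ref{repar}, and take $n$ so large that this lemma applies and $R^{-2}\leq\epsilon/2$. We bound the cardinality of a nonempty set of the form $Y=\cN_n\cap B(x',n,\epsilon/4)$.

Pick $x\in Y$. The points of $Y$ are fixed by $F^n$, so $Y\subset B(x,n+1,\epsilon/2)$. By Lemma \ref{inverse}(ii),
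\begin{equation}\label{inside}
U_y\subset B(x,n+1,\epsilon)\qquad\text{for all }y\in Y.
\end{equation}

\medskip
\textit{\textsf{1. One more reparametrization.}} Consider the dilated map
$$\Gamma=R^5G=R^5(F^n-\Id).$$
Each map $\psi$ of Lemma \ref{repar} satisfies $\|\Gamma\circ\psi\|_r\leq2R^5$. Apply Lemma \ref{yomdin} to each $\Gamma\circ\psi$, and let $\Xi$ be the family of all the resulting compositions $\xi=\psi\circ\phi$. Then:
\begin{itemize}
\item $\sharp\Xi\leq R^{1/r}\cdot A(2R^5)^{d/r}\leq2^dA\,R^{6d/r}$;
\item the images of the maps $\xi\in\Xi$ cover $\{z\in B(x,n+1,\epsilon):\ |\Gamma(z)|<1\}$;
\item each $\Gamma\circ\xi:Q\to\R^d$ is $1$-Lipschitz, and so does not increase Lebesgue measure.
\end{itemize}

\medskip
\textit{\textsf{2. Comparison of volumes.}} Let $\mathbb B$ be the open unit ball of $\R^d$ and let $y\in Y$. By Lemma \ref{inverse}(i), every point of $\mathbb B$ equals $\Gamma(z)$ for some $z\in U_y$. By \eqref{inside}, this point $z$ lies in the image of some $\xi\in\Xi$. Therefore
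$$\mathbb B\subset\bigcup_{\xi\in\Xi}(\Gamma\circ\xi)\left(\xi^{-1}U_y\right),\qquad\text{and so}\qquad\vol(\mathbb B)\leq\sum_{\xi\in\Xi}\vol\left(\xi^{-1}U_y\right).$$
For fixed $\xi$, the open sets $\xi^{-1}U_y\subset Q$, $y\in Y$, are pairwise disjoint. Summing over $y$ gives $\sharp Y\cdot\vol(\mathbb B)\leq\sharp\Xi\cdot\vol(Q)$, and hence
$$\sharp Y\leq\frac{4^dA}{\vol(\mathbb B)}\,R^{6d/r}=\frac{4^dA}{\vol(\mathbb B)}\,L^{12d^2n/r}.$$
By the choice of $r$, this is at most $e^{\gamma n}$ for large $n$, uniformly in $x'$. \qed

\subsection{Proof of Lemma \ref{repar}}
Choose an integer $p\geq1$ so large that
$$N:=A\,(r!\,L^p)^{d/r}\leq L^{3dp/(2r)}.$$
For $a\in\R^d$ and $q\geq0$, define the rescaled iterate
$$F_{a,q}(t)=\epsilon^{-1}\left(F^q(a+\epsilon t)-F^q(a)\right).$$
Its derivative of order $s$ is bounded by $\epsilon^{s-1}\sup\|D^sF^q\|$. By \eqref{growth}, we can thus fix $0<\epsilon\leq1$ such that $\|F_{a,q}\|_r\leq L^p$ for all $a$ and all $q\leq p$.

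Fix $x\in\R^d$, and put
$$w_k=F_{x,k},\qquad E_k=\{t\in Q:\ |w_j(t)|<1\text{ for }0\leq j\leq k\}.$$
We show by induction on $k$ that \emph{$E_k$ is covered by the images of at most $N^{\lceil k/p\rceil}$ admissible maps $\phi$ with $\|w_k\circ\phi\|_r\leq1$.}

For $k=0$ take $\phi=\Id$. For $k\geq1$, write $k=j+q$ with $j$ a multiple of $p$ and $1\leq q\leq p$. Let $\phi$ be one of the $N^{j/p}$ or fewer maps obtained for $E_j$. Since $w_k=F_{F^jx,q}\circ w_j$, inequality \eqref{chain} gives $\|w_k\circ\phi\|_r\leq r!\,L^p$. Lemma \ref{yomdin} then covers $\{|w_k\circ\phi|<1\}$ by the images of at most $N$ admissible maps $\phi'$ with $\|w_k\circ\phi\circ\phi'\|_r\leq1$. The maps $\phi\circ\phi'$ are admissible, and their images cover $E_j\cap\{|w_k|<1\}$, which contains $E_k$. This completes the induction.

Finally, $B(x,n+1,\epsilon)=x+\epsilon E_n$ is covered by the images of the maps $\psi=x+\epsilon\phi$, where $\phi$ ranges over the family obtained for $k=n$. They satisfy $\|\psi\|_r\leq\epsilon\leq1$ and $\|F^n\circ\psi\|_r=\epsilon\|w_n\circ\phi\|_r\leq1$. For $n\geq3p$, their number is at most
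$$N^{(n+p)/p}\leq L^{3d(n+p)/(2r)}\leq L^{2dn/r}=R^{1/r}.$$
This proves Lemma \ref{repar}. \qed

\appendix

\section{The lower bound for interval maps}\label{app}

We prove Theorem \ref{katok} on the interval by Katok's closing argument. Nothing here is new.

Extend $f$ to a $C^2$ function on $\R$ with $|f''|\leq b$. By Ruelle's inequality, $\chi:=\int\log|f'|\,d\mu\geq h(\mu)>\delta$. Fix $0<\eta<\min(\chi-\delta,\chi/2)$. Let $\hat\mu$ be the natural extension of $\mu$ to the space of full orbits $\hat x=(x_j)_{j\in\mathbb Z}$. It is ergodic for the left shift $\sigma$. Put $\lambda_j=|(f^j)'(x_{-j})|$.

By Birkhoff's theorem, $\frac1j\log\lambda_j\to\chi$ almost everywhere, and hence $\frac1j\log|f'(x_{-j})|\to0$. By the Brin--Katok formula \cite{BK}, we have $\lim_{\epsilon\to0}\liminf_j-\frac1j\log\mu(B(x,j,\epsilon))=h(\mu)$ for $\mu$-almost every $x$. So there are $c,\epsilon>0$ and a set $E$ with $\hat\mu(E)>0$ such that, for all $\hat x\in E$ and $j\geq1$,
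$$\lambda_j\geq ce^{(\chi-\eta)j},\qquad|f'(x_{-j})|\geq ce^{-\eta j},\qquad\mu(B(x_0,j,\epsilon))\leq c^{-1}e^{-(h(\mu)-\eta)j}.$$
Choose $\rho>0$ so small that $2\rho/c<\epsilon/2$ and that the numbers $a_j=2b\rho c^{-2}e^{-(\chi-2\eta)j}$, $j\geq1$, have sum at most $1/2$. The measure $\mu$ has no atoms. After decreasing $\rho$ and shrinking $E$, we may thus assume that the points $x_0$, $\hat x\in E$, all lie in one subinterval of $[\rho,1-\rho]$ of length $\rho/2$.

For $\hat x\in E$, let $J_j$ be the closed interval with center $x_{-j}$ and radius $s_j$, where $s_0=\rho$ and
$$s_j=\frac{\rho}{\lambda_j\prod_{i=1}^j(1-a_i)}\leq\frac{2\rho}{c}\,e^{-(\chi-\eta)j}\qquad(j\geq1).$$
On $J_j$ we have $|f'-f'(x_{-j})|\leq bs_j\leq a_j|f'(x_{-j})|$. Since $s_{j-1}=(1-a_j)|f'(x_{-j})|s_j$, the map $f$ is monotone on $J_j$ and $f(J_j)\supset J_{j-1}$. Composing the inverses, we get an inverse branch $J_0\to J_n$ of $f^n$ whose derivative is at most $2/\lambda_n$ in absolute value.

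Let $n$ be large and $\hat x\in E\cap\sigma^nE$. Then $J_n\subset J_0\subset[0,1]$, so the inverse branch has a fixed point $y$. We have $|(f^n)'(y)|\geq\lambda_n/2>e^{\delta n}$, so $y\in\Per_n^\delta$. Moreover $f^ky\in J_{n-k}$ for $0\leq k<n$, whence
$$x_{-n}\in B(y,n,\epsilon/2)\subset B(x_{-n},n,\epsilon).$$
As $\sigma^{-n}\hat x\in E$, the last ball has $\mu$-measure at most $c^{-1}e^{-(h(\mu)-\eta)n}$. The coordinate $x_{-n}$ has law $\mu$, so summing over the points $y$ obtained in this way gives
$$\hat\mu(E\cap\sigma^nE)\leq\sharp\Per_n^\delta\cdot c^{-1}e^{-(h(\mu)-\eta)n}.$$
By ergodicity, the upper limit of the left side is at least $\hat\mu(E)^2>0$. Therefore $\limsup_n\frac1n\log\sharp\Per_n^\delta\geq h(\mu)-\eta$, and we conclude by letting $\eta\to0$. \qed

\end{document}
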